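\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\nS}{\mathrm{S}}
\newcommand{\pure}{\mathrm{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
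\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Arithmetic points and linearity: short proofs]{Arithmetic points and
linearity in strata of abelian differentials: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klingler and Lerer characterised the abelian differentials over $\oQ$ whose
periods are algebraic up to scaling. We obtain their theorem by applying the
analytic subgroup theorem once, to a single vector. We also reprove their two
general linearity theorems, without Satake's classification and without the
Ax--Schanuel theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Periods and arithmetic points}

Let $C$ be a smooth connected complex projective curve, let $\omega\neq0$ be a
holomorphic one-form on $C$, and let $Z(\omega)$ be its set of zeroes. The
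\emph{periods} of the abelian differential $(C,\omega)$ are the integrals of
$\omega$ over the classes in $H_1(C,Z(\omega);\ZZ)$. The integrals over
$H_1(C,\ZZ)$ are its \emph{pure} periods. The pairs $(C,[\omega])$, with $\omega$
taken up to scaling and with zeroes of prescribed multiplicities
$\alpha=(\alpha_1,\dots,\alpha_n)$, form a stratum $\nS_\alpha$. As in \cite{KL},
we add a level structure of level $\ell\geq3$, so that $\nS_\alpha$ is a smooth
variety over $\oQ\subset\CC$. The periods give local homogeneous coordinates on
$\nS_\alpha$, called period charts \cite{Ve90}.

Klingler and Lerer \cite{KL} compare these transcendental coordinates with the
algebraic structure of $\nS_\alpha$. At the arithmetic level this leads to the
following notion.

\begin{defi}
A point $(C,[\omega])\in\nS_\alpha(\oQ)$ is arithmetic if all the periods of
$\omega$ lie in $\oQ\cdot\lambda$ for some $\lambda\in\CC^*$.
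\end{defi}

\subsection{Bi-algebraic and linear subvarieties}

At the functional level one considers an irreducible closed algebraic subvariety
$W\subset\nS_\alpha$. Continue a period chart analytically along the smooth locus
of $W$. The Zariski closure $Y$ of the resulting image in projective space is the
\emph{algebraic model} of $W$.

\begin{defi}
The subvariety $W$ is bi-algebraic if $\dim Y=\dim W$. It is linear if, in
addition, $Y$ is a projective linear subspace.
\end{defi}

The purpose of this note is to give short proofs of the results of \cite{KL} that
describe the arithmetic points and the bi-algebraic subvarieties. References to
statements and proofs in \cite{KL} are to its arXiv version.

\section{Results}

\subsection{Arithmetic points}

The main theorem is stated in terms of the following abelian variety.

\begin{defi}\label{def:A}
View $\omega$ as a one-form on $\Alb(C)$. We write $A_{[\omega]}$ for the quotient
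of $\Alb(C)$ by the largest abelian subvariety on which $\omega$ vanishes,
$\omega_{A_{[\omega]}}$ for the form induced on it, and
$\alb_{[\omega]}\colon C\to A_{[\omega]}$ for the map induced by an Albanese map.
\end{defi}

Thus $A_{[\omega]}$ is the smallest factor of $\Alb(C)$ from which $\omega$ is
pulled back.

\begin{theor}[{\cite[Theorem 2.2]{KL}}]\label{main}
A point $(C,[\omega])\in\nS_\alpha(\oQ)$ is arithmetic if and only if the
following hold.
\begin{enumerate}
\item The curve $C$ is defined over $\oQ$.
\item \begin{enumerate}
\item[(a)] $A_{[\omega]}$ is isotypic and has complex multiplication.
\item[(b)] $\omega_{A_{[\omega]}}$ is an eigenform for the centre $K$ of
$\End_\QQ A_{[\omega]}$, which is a CM field.
\end{enumerate}
\item For all $x,y\in Z(\omega)$, the point
$\alb_{[\omega]}(x)-\alb_{[\omega]}(y)$ is torsion.
\end{enumerate}
\end{theor}

In genus one this is Schneider's theorem \cite{Sc37}. The part concerning pure
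periods goes back to Shiga and Wolfart \cite{SW95}. The proof in \cite{KL} has
several stages. It splits $\Alb(C)$ into isotypic factors and obtains (2) from the
CM criterion and the linear independence results of \cite{SW95}. It then applies
W\"ustholz's analytic subgroup theorem \cite{Wu89} to
$A_{[\omega]}\times A_{[\omega]}$, together with a further lemma of \cite{SW95}, to
place the logarithms of the zeroes in the $\oQ$-span of the period lattice.
Finally it deduces (3) from a theorem of Masser \cite{Ma76}.

Our proof keeps only the analytic subgroup theorem, on which the results of
\cite{SW95} also rest. We collect all the periods, pure or not, into one vector
$u$ in the Lie algebra of a power of $A_{[\omega]}$, and consider the abelian
subvariety $B$ generated by $u$. The variety $B$ turns out to embed in
$A_{[\omega]}$ up to isogeny, which gives (3). The map $k\mapsto k(u)$ then
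identifies $\End_\QQ B$ with $H_1(B,\QQ)$, which gives (2). The Jacobian is never
decomposed, complex multiplication is not needed to obtain torsion, and there is no
case distinction according to whether $A_{[\omega]}$ is simple.

Encoding linear relations between periods by a vector in a power of the group is a
standard device. It is used in \cite{SW95}, and systematically by Huber and
W\"ustholz \cite{HW22}, who determine all linear relations between periods of
$1$-motives. We use neither their description of these relations nor their
dimension formulas.

\subsection{Bi-algebraic subvarieties}

Klingler and Lerer conjectured that all bi-algebraic subvarieties are linear.
Deroin and Matheus \cite{DM23} found counterexamples, but the conjecture is proved
in \cite{KL} in two cases. The first is that of subvarieties of an
\emph{isoperiodic leaf}, along which the pure periods are locally constant up to
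scaling. The second is that of curves satisfying a condition $(\star)$, which says
that $\omega$ does not stay in the constant part of the cohomology; see
Definition~\ref{def:star}.

\begin{theor}[{\cite[Theorem 2.9]{KL}}]\label{isoper}
Every bi-algebraic subvariety of $\nS_\alpha$ lying in an isoperiodic leaf is
linear.
\end{theor}

\begin{theor}[{\cite[Theorem 2.8]{KL}}]\label{star}
Every bi-algebraic curve in $\nS_\alpha$ satisfying $(\star)$ is linear.
\end{theor}

In \cite{KL}, Theorem~\ref{isoper} is proved by an induction based on the
Ax--Schanuel theorem for abelian varieties \cite{Ax72}. Theorem~\ref{star} is
proved there by computing the dimensions of highest weight orbits in the
representations of Satake's list \cite{Sa65}, and then passing from pure to
relative periods.

We retain the starting point of \cite{KL}, namely the action of monodromy on the
algebraic model, in the spirit of Ullmo and Yafaev \cite{UY11}. For
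Theorem~\ref{isoper}, monodromy acts by translations, and a single orbit is already
Zariski dense in the model. For Theorem~\ref{star}, the monodromy Lie algebra is
spanned by elements of square zero, and these move points along lines. The same
argument shows, in any dimension, that under $(\star)$ a general point of the model
lies on a line contained in the model. Benirschke \cite{Be23} obtained results of a
similar kind for meromorphic differentials in genus zero, using Ax--Schanuel.

We do not revisit the results of \cite{KL} on the distribution of arithmetic
points, or those specific to genus two and three.

\subsection{Organization of the paper}

Section~\ref{prelim} recalls standard facts on abelian varieties and on monodromy.
Theorem~\ref{main} is proved in Section~\ref{arith}, which depends only on
\S\ref{abvar}. Theorems~\ref{isoper} and~\ref{star} are proved in
Section~\ref{linearity}.

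\section{Preliminaries}\label{prelim}

\subsection{Abelian varieties}\label{abvar}

We refer to \cite{Mu70} for this subsection. For an abelian variety $A$ over $\oQ$
or $\CC$, let $\ft_A$ be the Lie algebra of $A(\CC)$. We regard $H_1(A,\QQ)$ as the
$\QQ$-span of the kernel of $\exp\colon\ft_A\to A(\CC)$. It spans $\ft_A$ over
$\RR$, and it consists of the vectors whose exponential is torsion. Holomorphic
one-forms on $A$ are regarded as linear forms on $\ft_A$.

An element $f$ of $\Hom_\QQ(B,A)=\Hom(B,A)\otimes\QQ$ is identified with its
differential $\ft_B\to\ft_A$. It maps $H_1(B,\QQ)$ to $H_1(A,\QQ)$, and its kernel
and image are Lie algebras of abelian subvarieties. By Poincar\'e's reducibility
theorem, if $f$ is injective then it has a left inverse in $\Hom_\QQ(A,B)$. If $A$
and $B$ are defined over $\oQ$, so are their abelian subvarieties and all
homomorphisms between them.

The variety $A$ is isotypic with complex multiplication if and only if it is
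isogenous to a power $B^m$, where $K=\End_\QQ B$ is a field of degree $2\dim B$. In
this case $K$ is a CM field and $\End_\QQ A\simeq\mathrm{M}_m(K)$. The centre of
$\End_\QQ A$ is identified with $K$ in such a way that
\begin{equation}\label{centre}
k\circ f=f\circ k\qquad\text{for all }k\in K,\ f\in\Hom_\QQ(B,A).
\end{equation}

\subsection{Monodromy}\label{monodromy}

Let $W\subset\nS_\alpha$ be an irreducible closed subvariety. All local systems and
monodromy groups attached to $W$ are taken on its smooth locus $X$. Fix a base
point $(C,[\omega])\in X$ and put
\[
V=H^1(C,Z(\omega);\CC),\qquad V^\pure=H^1(C,\CC),\qquad V_0=\ker(V\to V^\pure).
\]
We write $v^\pure$ for the image in $V^\pure$ of $v\in V$. Let $\Gamma$ be the
image of $\pi_1(X)$ in $\GL(V)$. The periods define a $\Gamma$-equivariant map
$\widetilde X\to\proj V$ on the universal cover, and the algebraic model $Y$ is the
Zariski closure of its image. In particular $Y$ is irreducible and $\Gamma$-stable.

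Let $\bfG$ be the identity component of the Zariski closure of $\Gamma$, let $\bfH$
be its image in $\GL(V^\pure)$, and let $\fh=\Lie\bfH$. These are defined over
$\QQ$, and $\bfG$ preserves $Y$. Replacing $X$ by a connected finite \'etale cover
changes none of $Y$, $\bfG$, $\bfH$. After such a replacement the zeroes of the
differential are given by sections $x_1,\dots,x_n$, so $\bfG$ acts trivially on
$V_0$.

We use the following classical facts about the family of curves over $X$.
\begin{itemize}
\item[(H1)] The group $\bfH$ is semisimple \cite[4.2.9]{De71}.
\item[(H2)] At a very general base point, $\bfH$ is a normal subgroup of the
Mumford--Tate group of $H^1(C,\QQ)$ \cite[Theorem 1]{An92}. Hence $\fh$ is a Hodge
substructure of $\End(V^\pure)$.
\item[(H3)] The invariants $H^1(C,\QQ)^\Gamma$ form a constant subvariation of
Hodge structure. There are therefore an abelian variety $A$ and a homomorphism $q$
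from the relative Jacobian over $X$ to the constant abelian scheme $A\times X$,
such that $q^*$ identifies $H^1(A,\QQ)$ with these invariants
\cite[4.1.2, 4.4.3]{De71}.
\end{itemize}

\section{Characterization of arithmetic points}\label{arith}

The one result from transcendence theory that we need is the analytic subgroup
theorem for abelian varieties \cite{Wu89}; see also \cite[Theorem 6.2]{HW22}. Note
that $\exp(u)=0$ is allowed in its statement.

\begin{theor}[W\"ustholz]\label{AST}
Let $B$ be an abelian variety over $\oQ$, and let $u\in\ft_B$ satisfy
$\exp(u)\in B(\oQ)$. If a one-form defined over $\oQ$ vanishes at $u$, then it
vanishes on an abelian subvariety whose Lie algebra contains $u$.
\end{theor}

Theorem~\ref{main} is a translation of the following statement.

\begin{prop}\label{key}
Let $A\neq0$ be an abelian variety over $\oQ$, and let $\omega$ be a one-form on
$A$, defined over $\oQ$, which vanishes on no non-zero abelian subvariety. Let
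$U\subset\ft_A$ be a finite-dimensional $\QQ$-subspace containing $H_1(A,\QQ)$,
with $\exp(U)\subset A(\oQ)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\omega(U)\subset\oQ\cdot\lambda$ for some $\lambda\in\CC^*$.
\item[(ii)] $U=H_1(A,\QQ)$, the variety $A$ is isotypic with complex
multiplication, and $\omega$ is an eigenform for the centre of $\End_\QQ A$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). Choose generators $u_1,\dots,u_N$ of $U$ with $u_1\in H_1(A,\QQ)$ and
$\omega(u_1)\neq0$. Let $B\subset A^N$ be the smallest abelian subvariety whose Lie
algebra contains $u=(u_1,\dots,u_N)$. Let $p_i\colon B\to A$ be the projections,
and put $\eta=p_1^*\omega$. If $f\in\Hom_\QQ(B,A)$ and $f(u)\in U$, then
$c=\omega(f(u))/\omega(u_1)$ is algebraic. The form $f^*\omega-c\eta$ is thus
defined over $\oQ$ and vanishes at $u$. By Theorem~\ref{AST} and the minimality of
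$B$, it is zero. Hence
\begin{equation}\label{proportional}
f(u)\in U\quad\Longrightarrow\quad f^*\omega\in\oQ\cdot\eta .
\end{equation}
This applies in particular to every $p_i$. So if $\eta$ vanishes on an abelian
subvariety $B'\subset B$, then $\omega$ vanishes on every $p_i(B')$. This forces
$p_i(B')=0$ for all $i$, that is, $B'=0$. Therefore
\begin{equation}\label{nondeg}
\eta\text{ vanishes on no non-zero abelian subvariety of }B.
\end{equation}

\smallskip\noindent\textbf{Step 1}: $U=H_1(A,\QQ)$.
By \eqref{nondeg}, $p_1$ has finite kernel, so it has a left inverse
$r\in\Hom_\QQ(A,B)$. Then $u=r(u_1)$ lies in $H_1(B,\QQ)$, and so every
$u_i=p_i(u)$ lies in $H_1(A,\QQ)$.

\smallskip\noindent\textbf{Step 2}: $K=\End_\QQ B$ is a field of degree $2\dim B$.
The map
\[
K\longrightarrow H_1(B,\QQ),\qquad k\longmapsto k(u),
\]
is injective by the minimality of $B$. Its image contains the vectors
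$rp_i(u)=r(u_i)$, which span $r(H_1(A,\QQ))=H_1(B,\QQ)$. Thus $\dim_\QQ K=2\dim B$.
Applying \eqref{proportional} to $f=p_1k$ gives $k^*\eta=\sigma(k)\eta$, for a ring
homomorphism $\sigma\colon K\to\oQ$. If $\sigma(k)=0$, then $\eta$ vanishes on the
image of $k$, and $k=0$ by \eqref{nondeg}. So $K$ embeds in $\oQ$ and is a field.
In particular $B$ is simple.

\smallskip\noindent\textbf{Step 3}: conclusion.
The $u_i$ span $\ft_A$, so $A=\sum_i p_i(B)$. As $B$ is simple, $A$ is isogenous to
a power of $B$. For $k\in K$, equations \eqref{centre} and \eqref{proportional}
give
\[
p_i^*(k^*\omega)=k^*(p_i^*\omega)=\sigma(k)\,p_i^*\omega\qquad\text{for all }i.
\]
Hence $k^*\omega=\sigma(k)\omega$, and (ii) holds.

\medskip
Conversely, assume (ii). Let $(j_1,\dots,j_m)\colon B^m\to A$ be an isogeny, with
$K=\End_\QQ B$ a field of degree $2\dim B$. Write $H_1(B,\QQ)=K\cdot e$ and
$k^*\omega=\sigma(k)\omega$, where $\sigma\colon K\to\oQ$. By \eqref{centre}, the
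forms $\eta_i=j_i^*\omega$ satisfy $\eta_i(ke)=\sigma(k)\eta_i(e)$ for all
$k\in K$. They are therefore proportional. Being defined over $\oQ$, they are
algebraic multiples of one of them, say $\eta_1$. It follows that
$\omega(U)=\sum_i\sigma(K)\,\eta_i(e)\subset\oQ\cdot\eta_1(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (1) holds for every point of $\nS_\alpha(\oQ)$, and we may choose
$\omega$ over $\oQ$. Then $A=A_{[\omega]}$, the form $\omega_A$ and the zeroes of
$\omega$ are defined over $\oQ$. By Definition~\ref{def:A}, $\omega_A$ vanishes on
no non-zero abelian subvariety of $A$. Define
\[
I\colon H_1(C,Z(\omega);\ZZ)\to\ft_A
\qquad\text{by}\qquad
\theta(I(\gamma))=\int_\gamma\alb_{[\omega]}^*\theta
\]
for all one-forms $\theta$ on $A$, and let $U$ be the $\QQ$-span of the image of
$I$. It contains $H_1(A,\QQ)$, because $A$ is a quotient of $\Alb(C)$. For a path
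$\gamma$ from $y$ to $x$ we have
$\exp(I(\gamma))=\alb_{[\omega]}(x)-\alb_{[\omega]}(y)$. Hence
$\exp(U)\subset A(\oQ)$, and (3) holds exactly when $U=H_1(A,\QQ)$. Finally,
$\omega_A(U)$ is the $\QQ$-span of the periods of $\omega$. So, in
Proposition~\ref{key}, (i) says that $(C,[\omega])$ is arithmetic, and (ii) says
that (2) and (3) hold.
\end{proof}

\section{Bi-algebraic subvarieties and linearity}\label{linearity}

We keep the notation of \S\ref{monodromy}.

\subsection{Isoperiodic leaves: proof of Theorem~\ref{isoper}}

The following lemma is classical.

\begin{lem}\label{affine}
Let $s\colon X\to B$ be a morphism from a smooth connected complex quasi-projective
variety to an abelian variety, and let $\tilde s\colon\widetilde X\to\ft_B$ be a
lift. The Zariski closure of $\tilde s(\widetilde X)$ is an affine subspace.
\end{lem}

\begin{proof}
Let $\Lambda=s_*\pi_1(X)\subset\ft_B$, let $E$ be its complex span, and fix
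$a\in\tilde s(\widetilde X)$. The image of $\tilde s$ contains $a+\Lambda$, which
is Zariski dense in $a+E$. Conversely, let $\theta$ be a linear form vanishing on
$E$. Then $\theta\circ\tilde s$ descends to a function on $X$, with differential
$s^*\theta$. The morphism $s$ extends to a smooth projective compactification
$\overline X$, as does any rational map from a smooth variety to an abelian
variety. So $s^*\theta$ and its primitive $\theta\circ\tilde s$ extend
holomorphically to $\overline X$, and $\theta\circ\tilde s$ is constant. Hence
$\tilde s(\widetilde X)\subset a+E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isoper}]
Let $W$ lie in an isoperiodic leaf. If $n\leq1$, all periods are pure and $W$ is a
point, so assume $n\geq2$. The pure periods along $X$ span a constant line in
$V^\pure$, which is stable under $\Gamma$. By (H1), $\bfH$ fixes it pointwise.
After passing to a finite \'etale cover of $X$, we may assume that $\Gamma$ fixes a
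generator of this line and that the zeroes $x_1,\dots,x_n$ are labelled. Scale the
differentials $\omega_w$, $w\in X$, so that their classes form the corresponding
flat section. By (H3), $\omega_w=q_w^*\theta$ for a fixed holomorphic one-form
$\theta$ on $A$. Consider the morphism
\[
s\colon X\to A^{n-1},\qquad
w\mapsto\bigl(q_w(x_j(w)-x_n(w))\bigr)_{1\leq j<n}.
\]
Integration along continuously varying paths from $x_n$ to $x_j$ defines a lift
$\tilde s=(\tilde s_j)$ of $s$. The periods of $\omega_w$ along these paths are the
numbers $\theta(\tilde s_j(w))$, while its pure periods are constant. So the full
period vector is an affine function of $\tilde s(w)$. By Lemma~\ref{affine}, the
Zariski closure of the set of period vectors is an affine subspace of $V$.
Therefore $Y$ is a linear subspace of $\proj V$.
\end{proof}

\subsection{The condition $(\star)$: proof of Theorem~\ref{star}}

\begin{defi}[{\cite[Definition 6.5]{KL}}]\label{def:star}
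Let $\mathbb T$ be the largest constant subsystem of the local system with fibre
$V^\pure$. The subvariety $W$ satisfies $(\star)$ if at some point the class of
$\omega$ does not belong to the fibre of $\mathbb T$.
\end{defi}

The fibre of $\mathbb T$ is the space $(V^\pure)^{\bfH}$. Indeed this space is
defined over $\QQ$, and $\Gamma$ acts on its integral points through a finite group
which is trivial modulo the level $\ell\geq3$. By Minkowski's lemma that group is
trivial. Thus $(\star)$ says that $\fh\cdot v^\pure\neq0$ for some $[v]\in Y$, and
hence for a general one.

The next lemma replaces Satake's classification. It rests on the familiar fact that
an integral monodromy group preserving a definite form is finite.

\begin{lem}\label{squarezero}
The complex Lie algebra $\fh\subset\End(V^\pure)$ is spanned by elements $N$ with
$N^2=0$.
\end{lem}

\begin{proof}
Let $\fn\subset\fh$ be the span of these elements, and let $\fk\subset\fh$ be its
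orthogonal for the trace form. It suffices to show that $\fk=0$. Both spaces are
stable under conjugation by $\Gamma$. They are also stable under $\Aut(\CC)$, so
they are defined over $\QQ$.

The statement does not depend on the base point, which we take to be very general.
By (H2), $\fh=\fh_{-1}\oplus\fh_0\oplus\fh_1$, where $\fh_j$ has type $(j,-j)$.
Since $V^\pure$ has only the two Hodge types $(1,0)$ and $(0,1)$, the elements of
$\fh_{\pm1}$ have square zero. So $\fh_{\pm1}\subset\fn$. As $\bfH$ preserves the
intersection form, the adjoint of $M\in\fh_j$ for the Hodge metric is
$M^*=(-1)^{j+1}\overline M\in\fh_{-j}$.

Let $M=M_{-1}+M_0+M_1$ be a real element of $\fk$. For $j=\pm1$ we have
$0=\tr(MM_j^*)=\tr(M_jM_j^*)$, so $M_j=0$. Hence $M=M_0$ and
$\tr(M^2)=-\tr(MM^*)$. Thus the trace form is negative definite on $\fk_\RR$. The
group $\Gamma$ preserves this form and the lattice $\fk_\RR\cap\End H^1(C,\ZZ)$, so
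it acts on $\fk$ through a finite group. Therefore $\bfH$ centralises $\fk$, and
$\fk=0$ by (H1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
Let $W$ satisfy $(\star)$, and take $[v]\in Y$ with $\fh\cdot v^\pure\neq0$. By
Lemma~\ref{squarezero} there is an $N\in\fh$ with $N^2=0$ and $Nv^\pure\neq0$.

The kernel of $\bfG\to\bfH$ acts trivially on $V_0$ and on $V/V_0$, so it is
unipotent. By (H1), a Levi subgroup $\bfL\subset\bfG$ maps isomorphically onto
$\bfH$. By complete reducibility, $V\simeq V_0\oplus V^\pure$ as an $\bfL$-module,
with trivial action on $V_0$. So $N$ lifts to an element $\widetilde N=0\oplus N$
of $\Lie\bfG$ with $\widetilde N^2=0$ and $\widetilde Nv\neq0$. In particular $v$
and $\widetilde Nv$ are linearly independent. Since $\bfG$ preserves $Y$,
\[
[v+t\widetilde Nv]=\exp(t\widetilde N)\cdot[v]\in Y\qquad\text{for all }t\in\CC .
\]
Thus $Y$ contains a line through $[v]$. If $W$ is a bi-algebraic curve, then $Y$ is
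an irreducible curve, so it is equal to this line.
\end{proof}

\end{document}
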